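# Orthopositroids, symmetric bridges, and the orthogonal Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Maazouz and Mandelshtam conjectured that every orthopositroid is realized by a point of the totally nonnegative orthogonal Grassmannian $\mathrm{OG}_{\ge0}(k,n)$. We prove that this holds if and only if $k\le 2$ or $n\le 2k+2$. We also construct a non-realizable positively oriented flag matroid, answering a question of Boretsky, Eur and Williams. Finally, we show that for $k\ge4$ the closures of the positroid strata satisfy Mnëv universality.

## 1. Introduction

The **totally nonnegative Grassmannian** $\mathrm{Gr}_{\ge0}(k,n)$ consists of the row spans of real $k\times n$ matrices of rank $k$ with nonnegative maximal minors. Postnikov [Pos] divided it into **positroid cells** $\Pi_f$ according to which minors vanish. The cells are indexed by bounded affine permutations $f$, which we recall in Section 2.

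Put $\epsilon_i=(-1)^{i-1}$ and $\eta(x,y)=\sum_{i=1}^n\epsilon_ix_iy_i$. The **totally nonnegative orthogonal Grassmannian** and its **strata** are
$$\mathrm{OG}_{\ge0}(k,n)=\{X\in \mathrm{Gr}_{\ge0}(k,n)\mid \eta(x,y)=0\text{ for all }x,y\in X\},\qquad O_f=\Pi_f\cap \mathrm{OG}_{\ge0}(k,n).$$
The table summarizes earlier work on these spaces.

| Range | Result | Source |
|---|---|---|
| $n=2k$ | The strata are cells, indexed by matchings and parametrized by planar Ising networks | [HW, GP] |
| $n=2k+1$ | The space is identified with $\mathrm{OG}_{\ge0}(k+1,2k+2)$ | [EM] |
| $k=1$ | The space is combinatorially a product of two simplices | [EM] |
| $k\ge2$, $n\ge2k+2$ | The strata do not form a cell decomposition | [EM] |

In the last range, the first problem is to decide which strata are nonempty. Call $f$ **realizable** if $O_f\neq\varnothing$. Isotropy is expressed by quadratic equations in the Plücker coordinates, and such an equation cannot hold if it has nonzero terms and they all have the same sign. El Maazouz and Mandelshtam call the positroids that pass this test **orthopositroids** (Definition 3.1).

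**Conjecture 1.1** ([EM, Section 5]). *Every orthopositroid is realizable.*

This is an orthogonal analogue of da Silva's conjecture that positively oriented matroids are realizable, proved by Ardila, Rincón and Williams [ARW]. We decide Conjecture 1.1 for every pair $(k,n)$.

### 1.1. Main results

Write $\bar f$ for the permutation of $\mathbb Z/n$ induced by $f$, and set $N_f(I)=|\bar f(I)\cap I|$ for $I\subset\mathbb Z/n$. Call a bounded affine permutation $f$ **admissible** if:

- **(A1)** $f(f(i))\le i+n$ for all $i$;
- **(A2)** whenever $1\le i<j\le n$ and $\bar f$ exchanges $i$ and $j$, the number $N_f(\{i+1,\dots,j-1\})$ is even.

**Theorem 1.2.** *Let $n\ge 2k$.*

1. *If $n\le 2k+2$, then $f$ is realizable $\iff$ $f$ is an orthopositroid $\iff$ $f$ is admissible.*
2. *Conjecture 1.1 holds for $\mathrm{OG}_{\ge0}(k,n)$ if and only if $k\le2$ or $n\le 2k+2$.*

Part (1) is proved in Section 5, and its essential new case is $n=2k+2$. Part (2) is completed in Section 6.

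The method comes from Shevchenko's work on the Lagrangian Grassmannian [She]. There, isotropy is rewritten as invariance under a positivity-preserving duality. This makes $f$ an involution up to a shift, and each such involution is realized by adding bridges in symmetric pairs. For $n>2k$, an isotropic subspace is only contained in its dual. The equation for an involution then weakens to the inequality (A1), and the sign condition (A2) appears. We show that symmetric bridges, with one additional reduction, still suffice when $n=2k+2$. The bridges we use appear in [HW, GP], and induction on involutions by conjugation goes back to [RS].

**Example 1.3.** Let $(k,n)=(2,6)$, and list $f$ by its values on $1,\dots,6$. The permutation $(2,5,4,7,6,9)$ is admissible, and is realized by a matrix with columns $u,u,v,v,w,w$. The permutation $(2,4,6,5,7,9)$ satisfies (A1) but fails (A2) at $i=3$, $j=6$, so its stratum is empty.

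For $(k,n)=(3,9)$, take the vertices of a convex pentagon and one point inside each of four sides. This gives an orthopositroid. The conic through the five vertices prevents it from being realizable.

### 1.2. Positively oriented flag matroids need not be realizable

Boretsky, Eur and Williams [BEW] proved that every positively oriented flag matroid of consecutive ranks comes from a flag of totally nonnegative subspaces. In their introduction they ask whether this remains true for two positroids of arbitrary ranks. It fails already when the ranks differ by two.

**Theorem 1.4.** *There are positroids of ranks $3$ and $5$ on $[8]$ which form a positively oriented flag matroid, but are not the matroids of any pair $V\subset W$ of totally nonnegative subspaces.*

### 1.3. Closures of strata are universal

The paper [EM] also asks for a cell decomposition of $\mathrm{OG}_{\ge0}(k,n)$ with a combinatorial face poset. Call a finite partition of this space **compatible** if every stratum, and the closure of every part, is a union of parts. Compatible cell decompositions exist by semialgebraic triangulation. The next result shows that they cannot resemble the known ones.

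**Theorem 1.5.** *Fix $k\ge4$. Each of the following holds for all sufficiently large $n$.*

1. *Given a finite simplicial complex, there is a subset of $\mathrm{OG}_{\ge0}(k,n)$ which is homotopy equivalent to it and is a union of parts in every compatible partition.*
2. *Given a proper subfield $K$ of the real algebraic numbers, every compatible partition has a nonempty part with no point defined over $K$.*

In particular, the cells of a compatible decomposition cannot all be parametrized by free positive edge weights through formulas over $\mathbb Q$, even if radicals are allowed. We prove this theorem in Section 7. We do not settle the decomposition problem for $k=2,3$.

## 2. Background

### 2.1. Totally nonnegative Grassmannian

We represent $X\in\mathrm{Gr}_{\ge0}(k,n)$ by a matrix with columns $v_1,\dots,v_n$ and maximal minors $\Delta_I\ge0$. Total nonnegativity is preserved by positive rescaling of columns, by reversing their order, and by the **cyclic shift**
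$$(v_1,\dots,v_n)\mapsto(v_2,\dots,v_n,(-1)^{k-1}v_1).$$
It is also preserved by block diagonal sums $X\oplus Y$.

For $I\subset[n]$, let $r(I)$ be the rank of the columns in $I$. Put
$$\nu(I)=|I|-r(I),\qquad \nu^*(I)=k-r(I^c),\qquad \delta(I)=\nu(I)-\nu^*(I).$$
The function $\nu^*$ is supermodular, and
$$\delta(I)+\delta(I^c)=n-2k.\tag{2.1}$$

### 2.2. Permutations and positroid cells

Read column indices modulo $n$, and define
$$f_X(i)=\min\{j\ge i\mid v_i\in\operatorname{span}(v_{i+1},\dots,v_j)\}.$$
The map $f=f_X$ is a **bounded affine permutation** of type $(k,n)$. This means that it is a bijection of $\mathbb Z$ with $f(i+n)=f(i)+n$, $i\le f(i)\le i+n$ and $\sum_{i=1}^n(f(i)-i)=kn$.

For each such $f$, the cell $\Pi_f=\{X\mid f_X=f\}$ is nonempty and homeomorphic to a Euclidean space. Two points lie in the same cell exactly when they have the same nonzero minors [Pos, KLS]. We identify $f$ with this positroid. An index with $f(i)=i$ is a **loop**, that is, a zero column.

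Set $f^\vee(i)=f^{-1}(i)+n$. An **interval** is a set $[p,q]$ of at most $n$ consecutive integers, identified with its image modulo $n$. We write $(p,q)=[p+1,q-1]$.

**Lemma 2.1.** *For an interval $I=[p,q]$,*
$$\nu(I)=\#\{j\ge p\mid f(j)\le q\},\qquad \nu^*(I)=\#\{j\ge p\mid f^\vee(j)\le q\}.$$
*Consequently $N_f(I)=\nu(I)+\nu^*(I)\equiv\delta(I)\pmod2$.*

*Proof.* For the first formula, add the columns of $I$ from right to left. That formula implies that $v_j\in\operatorname{span}(v_{p'},\dots,v_{j-1})$ exactly when $f^{-1}(j)\ge p'$.

Now start from $I^c=[q+1,p+n-1]$ and add the columns $j+n$, $j\in I$, from left to right. The rank rises exactly when $f^{-1}(j+n)\le q$, which gives the second formula. The two formulas count the $j\in I$ with $f(j)\in I$ and with $f(j)-n\in I$, respectively. ∎

**Lemma 2.2** (da Silva; see [ARW]). *In a positroid, a circuit $C$ and a cocircuit $D$ that are disjoint do not cross. That is, there are no cyclically ordered elements $a,b,c,d$ with $a,c\in C$ and $b,d\in D$.*

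### 2.3. Adding bridges

Let $s_i$ be the affine permutation exchanging $i+mn$ and $i+1+mn$ for every $m$. Let $\ell(f)$ be the number of inversions of $f$. Thus $\ell(fs_i)>\ell(f)$ if and only if $f(i)<f(i+1)$, and $\ell(s_if)>\ell(f)$ if and only if $f^\vee(i)<f^\vee(i+1)$.

**Lemma 2.3** ([Lam, Section 7]). *Let $X\in\Pi_f$ and $1\le i<n$. Adding a positive multiple of $v_i$ to $v_{i+1}$ gives a totally nonnegative point whose permutation is the shorter of $f$ and $fs_i$. Adding a positive multiple of $v_{i+1}$ to $v_i$ gives one whose permutation is the shorter of $f$ and $s_if$.*

### 2.4. Deleting columns

**Lemma 2.4.** *Suppose that deleting column $j$ from the points of $\Pi_f$ preserves the rank. Then deletion maps $\Pi_f$ onto a positroid cell.*

*Proof.* After a cyclic shift, $j=n$. By [Pos, Theorem 6.5], $\Pi_f$ consists of the boundary measurements of a Le-diagram with arbitrary positive weights. Since $n$ is not a coloop, it is the sink of the leftmost column. Paths run left and down, so paths to the other sinks avoid that column. Erasing it leaves a Le-diagram with arbitrary positive weights. ∎

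## 3. The totally nonnegative orthogonal Grassmannian

### 3.1. A fixed-point description

Let $\operatorname{swap}(X)$ be the orthogonal complement of $X$ with respect to $\eta$. Up to a common scalar, $\Delta_{I^c}(\operatorname{swap}X)=\Delta_I(X)$, so this duality preserves total nonnegativity. By Lemma 2.1, it replaces $f$ by $f^\vee$.

A subspace $X$ is isotropic exactly when $X\subset\operatorname{swap}(X)$. Thus $X\mapsto(X,\operatorname{swap}X)$ identifies $\mathrm{OG}_{\ge0}(k,n)$ with the fixed locus of the involution
$$(V\subset W)\longmapsto(\operatorname{swap}W\subset\operatorname{swap}V)$$
on flags of totally nonnegative subspaces of dimensions $k$ and $n-k$. In terms of columns, isotropy says
$$\sum_{i=1}^n\epsilon_iv_iv_i^T=0.\tag{3.1}$$
When $n$ is even, this condition is invariant under the cyclic shift.

### 3.2. Orthopositroids

**Definition 3.1.** Subspaces $X,Y\subset\mathbb R^n$ are **sign-orthogonal** if, for all $x\in X$ and $y\in Y$, the numbers $\epsilon_ix_iy_i$ are either all zero or include both signs. A positroid $f$ is an **orthopositroid** if a point $X\in\Pi_f$ is sign-orthogonal to itself.

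Every vector of a subspace is a sum, without cancellation, of vectors of minimal support. So it suffices to test the vectors $x_i=\det(v_i,v_{j_1},\dots,v_{j_{k-1}})$. This shows that the definition depends only on $f$ and is the sign test of [EM]. A realizable positroid is clearly an orthopositroid.

Similarly, the oriented matroids of $V$ and $W$ form an **oriented flag matroid** when every signed cocircuit of the first is orthogonal to every signed circuit of the second. This says exactly that $V$ and $\operatorname{swap}(W)$ are sign-orthogonal.

A block sum is an orthopositroid if and only if both blocks are. The same holds for realizability.

### 3.3. Rank at most two

**Proposition 3.2.** *If $k\le2$, every orthopositroid is realizable.*

*Proof.* Take any $X\in\Pi_f$. If $\sum\epsilon_it_iv_iv_i^T=0$ for some $t_i>0$, then the columns $\sqrt{t_i}\,v_i$ realize $f$. Otherwise Stiemke's theorem of the alternative gives a quadratic form $Q$ such that the numbers $\epsilon_iQ(v_i)$ are nonnegative and not all zero.

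Since $k\le2$, the form $Q$ is either definite or a product of two real linear forms. A definite form may be replaced by $\pm\phi^2$, where the linear form $\phi$ vanishes on no nonzero column. So we may assume $Q=\phi\psi$. The vectors $(\phi(v_i))_i$ and $(\psi(v_i))_i$ then violate Definition 3.1. ∎

## 4. Admissible permutations

### 4.1. Permutations of orthopositroids

**Proposition 4.1.** *Every orthopositroid is admissible.*

*Proof.* Let $X\in\Pi_f$. If $j=f(i)>i$, then $v_i$ and $v_j$ are nonzero and proportional modulo the span of the columns in $(i,j)$. So $X$ contains a vector which vanishes on $(i,j)$ and is nonzero at $i$ and $j$.

Suppose $f(j)>i+n$, where $j=f(i)$. Take such vectors for $(i,j)$ and for $(j,f(j))$. These two intervals cover all residues other than $j$, so the two supports meet exactly in $j$. This contradicts Definition 3.1 and proves (A1).

Now let $\bar f$ exchange $i<j$ in $[n]$, and put $I=(i,j)$ and $I'=[n]\setminus[i,j]$. Choose a basis $B$ of the columns in $I$, and $C\subset I'$ such that $B\cup C\cup\{i\}$ is a basis of $\mathbb R^k$. The vector $y_l=\det(v_l,v_{B\cup C})$ vanishes on $I$ and is nonzero at $i$ and $j$. Since the minors are nonnegative, $y_iy_j$ has sign $(-1)^{|B|}=(-1)^{|I|-\nu(I)}$.

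Next choose a basis $B'$ of the columns in $I'$, and $C'\subset I$ such that $B'\cup C'\cup\{i\}$ is a basis. Then $|C'|=\nu^*(I)$. The corresponding vector $x$ vanishes on $I'$, and $x_ix_j$ has sign $(-1)^{\nu^*(I)}$.

The supports of $x$ and $y$ meet exactly in $\{i,j\}$, and $\epsilon_i\epsilon_j=(-1)^{|I|+1}$. Therefore $(\epsilon_ix_iy_i)(\epsilon_jx_jy_j)$ has sign $-(-1)^{\delta(I)}$. This product must be negative, so $\delta(I)$ is even. Lemma 2.1 gives (A2). ∎

### 4.2. The defect of an interval

For the rest of this section, $n$ is even and $f$ is admissible. Condition (A1) says that $f(j)\le f^\vee(j)$ for all $j$. Equality holds exactly when $j$ lies in a 2-cycle of $\bar f$. Lemma 2.1 gives
$$\delta[p,q]=\#\{j\ge p\mid f(j)\le q<f^\vee(j)\}.\tag{4.1}$$
Hence the **defect** $\delta[p,q]$ weakly increases when $p$ decreases. By (2.1), it also weakly increases with $q$. So $\delta$ is monotone on intervals, with values between $0$ and $n-2k$.

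For a 2-cycle $\{p,q\}$ with $q=f(p)$, we have $N_f([p,q])=N_f((p,q))+2$. By (2.1), the two open arcs between $p$ and $q$ therefore give the same parity of $N_f$. So (A2) can be checked on either arc, and admissibility is invariant under cyclic shifts.

Admissibility is also invariant under the **reflection** $f\mapsto\omega f^{-1}\omega$, where $\omega(j)=2i+1-j$ for a fixed $i$. This operation reverses the cyclic order of the columns.

### 4.3. Common ascents

Call $i$ a **common ascent** if $f(i)<f(i+1)$ and $f^\vee(i)<f^\vee(i+1)$.

**Lemma 4.2.** *If $0<n\le 2k+2$, then $f$ has a common ascent.*

*Proof.* Suppose not. Put $e(j)=f^\vee(j)-f(j)\ge0$, and let $P=\{i\mid f(i)<f(i+1)\}$. All sums below run over one period. We have $\sum e(j)=n(n-2k)\le2n$.

For $i\in P$ we have $f^\vee(i)\ge f^\vee(i+1)+1$, so
$$e(i)\ge e(i)-e(i+1)\ge f(i+1)-f(i)+1.$$
For $i\notin P$, the last expression is at most $0$. Hence
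$$2n\ge\sum_ie(i)\ge\sum_i\bigl(f(i+1)-f(i)+1\bigr)=2n.$$
All these inequalities must be equalities. Thus $f(i+1)=f(i)-1$ for $i\notin P$, while for $i\in P$,
$$f^\vee(i)-1=f^\vee(i+1)=f(i+1).$$

Let $i<i'$ be consecutive elements of $P$, and put $q=f(i+1)$. Then $\{i+1,q\}$ is a 2-cycle, and $f(i)<q<f^\vee(i)\le i+n$. The map $f$ sends $[i+1,i']$ onto $[f(i'),q]$. Since $f(i'+1)>f(i')$, it follows that $f(i'+1)>q$. Therefore $f(i')\le q<f^\vee(i')$.

By (4.1), $\delta[i+1,q]\ge1$ and $\delta[i+1,q]+1=\delta[i,q]\le2$. So $\delta[i+1,q]=1$, contradicting (A2). ∎

## 5. Symmetric bridges

In Sections 5.1–5.3, $n$ is even, $f$ is admissible, and $i$ is a common ascent such that neither $i$ nor $i+1$ is a loop. Put $s=s_i$ and
$$a=f(i),\qquad b=f(i+1),\qquad c=f^\vee(i),\qquad d=f^\vee(i+1).$$
These numbers lie in $[i+1,i+n]$ and satisfy $a<b\le d$ and $a\le c<d$. Reflection preserves this setting and the difference $b-c$. It exchanges the roles of $fs$ and $sf$.

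### 5.1. Adding symmetric bridges

**Lemma 5.1.** *Each of $fs$, $sf$ and $sfs$ is longer than $f$. If one of them is a realizable bounded affine permutation, then $f$ is realizable.*

*Proof.* We have $\ell(fs)=\ell(sf)=\ell(f)+1$. The bounds on $a$ and $b$ give $s(a)<s(b)$, so $\ell(sfs)=\ell(f)+2$.

After a cyclic shift, assume $1\le i<n$. For $t>0$, multiply columns $i,i+1$ of an isotropic point by
$$\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}=\begin{pmatrix}1&0\\ \tanh t&1\end{pmatrix}\begin{pmatrix}\cosh t&0\\0&1/\cosh t\end{pmatrix}\begin{pmatrix}1&\tanh t\\0&1\end{pmatrix}.$$
This preserves $\eta$. By Lemma 2.3, the first factor takes each of $fs$, $sf$, $sfs$ to $f$ or $fs$. The last factor takes both of these to $f$. ∎

### 5.2. Removing symmetric bridges

**Lemma 5.2.**

1. *If $b\le c$, then at least one of $fs$ and $sf$ is admissible.*
2. *If $c<b<i+n$ and $a>i+1$, then $sfs$ is admissible.*

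*Proof.* Let $f'\in\{fs,sf,sfs\}$. If $I\subset\mathbb Z/n$ contains both or neither of $i,i+1$, then
$$N_{f'}(I)=N_f(I).\tag{5.1}$$
A 2-cycle of $f'$ which avoids $i$ and $i+1$ is a 2-cycle of $f$, and it satisfies (A2) by (5.1). So (A2) needs checking only for 2-cycles through $i$ or $i+1$.

(1) The permutation $fs$ is bounded because $a\ge i+1$ and $b\le i+n$. For $fs$, condition (A1) reads $f(s(j))\le s(f^\vee(j))$.

- If $j\not\equiv i,i+1$, it can fail only when $f(j)=f^\vee(j)\equiv i+1$. Then $i+1$ lies in a 2-cycle of $f$, so $b=d>c$, which is excluded.
- At $j=i$ it says $b\le s(c)$. We have $i+1<b\le c<i+n$, so $s(c)=c$. The condition holds, with equality only if $b=c$.
- At $j=i+1$ it holds strictly, since $a<b\le c\le d-1\le s(d)$.

Thus $fs$ is admissible if $b<c$.

Suppose $b=c$, and put $I=(i+1,b)$ and $I'=(b,i+n)$. The only 2-cycle of $fs$ left to check is $\{i,b\}$. By (5.1), $fs$ is admissible if $N_f(I')$ is even. By reflection, $sf$ is admissible if $N_f(I)$ is even.

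Modulo $n$, the images of $i,i+1,b$ under $f$ are $a,b,i$, and none lies in $I'$. Their preimages are $b,d,i+1$, and none lies in $I$. Hence
$$|I|-N_f(I)=|\bar f(I)\cap I'|=|I'|-N_f(I').$$
Since $|I|+|I'|=n-3$ is odd, one of $N_f(I)$ and $N_f(I')$ is even.

(2) Here $a,b,c,d\in[i+2,i+n-1]$, because $d=i+n$ would mean $a=i+1$. The permutation $f'=sfs$ sends $i,i+1,c,d$ to $b,a,i+n+1,i+n$. It agrees with $f$ on the other residues, so it is bounded.

Condition (A1) for $f'$ reads $s(f(j))\le s(f^\vee(j))$. It can fail only if $f(j)=i$ and $f^\vee(j)=i+1$ for some $j$. This would give $c=j+n=b$.

The 2-cycles of $f'$ are the images under $s$ of those of $f$. By reflection, it is enough to treat a 2-cycle $\{i,a\}$ of $f$, which becomes $\{i+1,a\}$. Put $I=(i+1,a)$. The image $b$ and the preimage $d$ of $i+1$ both lie in $(a,i+n)$. So
$$N_{f'}(I)=N_f(I)=N_f(I\cup\{i+1\}),$$
which is even. ∎

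### 5.3. Removing twin columns

Lemma 5.2 does not apply to the first permutation of Example 1.3. Such permutations require a different reduction.

**Lemma 5.3.** *Suppose $n\le2k+2$, $a=i+1$ and $c<b<i+n$. Then $n=2k+2$, and deleting the parallel columns $E=\{i,i+1\}$ gives an admissible permutation of type $(k,2k)$.*

*Proof.* We have $c\ne i+1$, since otherwise $b=i+n$. By Lemma 2.1, $\nu(E)=1$ and $\nu^*(E)=0$. Thus deletion preserves the rank, and $\delta(E)=1$. It follows that $n=2k+2$ and $\delta(E^c)=1$.

We claim that every interval $I=[p,q]\supset E$ satisfies
$$\delta(I)=\begin{cases}2&\text{if $v_i$ is spanned by the columns in }I\setminus E,\\ 1&\text{otherwise.}\end{cases}\tag{5.2}$$
Monotonicity already gives $1\le\delta(I)\le2$.

Suppose first that $p\le c-n$. Since $f(c-n)=i$, the column $v_i$ is spanned by those in $[c-n,i-1]$. The number $f^\vee(c-n)=f^{-1}(c)$ is at least $i$ by (A1). It differs from $i$ and $i+1$ because $c\neq a,b$. So (4.1) gives
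$$\delta(I)\ge\delta[c-n,i+1]=\delta[c-n+1,i+1]+1\ge2.$$
The case $q\ge b$ follows by reflection.

Now let $p>c-n$ and $q<b$. Write $I_1=[p,i-1]$ and $I_2=[i+2,q]$. Let $m$ be the number of $j\in I_1$ with $f(j)\in I_2$. By Lemma 2.1,
$$\nu(I)=\nu(I_1)+\nu(I_2)+1+m.$$

*Case $m>0$.* Choose such a $j$. If $f(j)<f^\vee(j)$, then $\delta[j,f(j)]=\delta[j+1,f(j)]+1\ge2$. If $f(j)=f^\vee(j)$, then $\delta[j,f(j)]$ is positive, and it is even by (A2). In both cases $\delta(I)=2$.

Suppose $v_i$ were not spanned by $I\setminus E$. Then $\nu(I\setminus E)=\nu(I)-1>\nu(I_1)+\nu(I_2)$, so some circuit in $I_1\cup I_2$ meets both parts. There is also a cocircuit $D$ with $D\cap I=E$. It has an element outside $I$ because $\nu^*(E)=0$. This contradicts Lemma 2.2.

*Case $m=0$.* Now $r(I)=r(I_1)+r(I_2)+1$, so $v_i$ is not spanned by $I\setminus E$. Since $c\le b-1$, formula (4.1) gives
$$\delta(E\cup I_2)\le\delta[i,b-1]=\delta[i+2,b-1]\le\delta(E^c)=1.$$
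By reflection, $\delta(I_1\cup E)\le1$. We have $\nu(I)=\nu(I_1\cup E)+\nu(E\cup I_2)-\nu(E)$, and $\nu^*$ is supermodular. Therefore
$$\delta(I)\le\delta(I_1\cup E)+\delta(E\cup I_2)-\delta(E)\le1.$$
This proves (5.2).

Compare $I$ with the interval $I\setminus E$ of the deletion. The value of $\nu^*$ is unchanged, while $\nu$ drops by $2$ or $1$ in the two cases of (5.2). So $I\setminus E$ has defect zero in the deletion.

Every interval of the deletion has this form or is complementary to one that does. By (2.1), all defects vanish. Lemma 2.1 now shows that the permutation $g$ of the deletion satisfies $g=g^\vee$ and (A2). ∎

### 5.4. Proof of the realizability criterion

*Proof of Theorem 1.2(1).* By Proposition 4.1, it remains to realize an admissible $f$. Appending a loop in position $n+1$ preserves admissibility and does not affect realizability. So we may assume that $n$ is even.

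We use induction on $n$, and for fixed $n$ downward induction on $\ell(f)$. The case $n=0$ is trivial. Otherwise Lemma 4.2 gives a common ascent $i$.

1. Suppose $i$ or $i+1$ is a loop. The two ascent inequalities force both to be loops. Deleting them gives an admissible permutation. Realize it and insert two zero columns.

In the remaining cases, we use the notation $a,b,c,d$ from above.

2. Suppose $b=i+n$. Then (A1) gives $a=i+1$. Removing this 2-cycle preserves (A1) and changes each number in (A2) by $0$ or $2$. Realize the resulting permutation. Up to a cyclic shift, its block sum with $(1\ \ 1)$ realizes $f$.

3. Suppose $b\le c$, or $c<b<i+n$ and $a>i+1$. Apply Lemma 5.2, the induction hypothesis, and Lemma 5.1.

4. Suppose $c<b<i+n$ and $a=i+1$. By Lemma 5.3 and induction, the deletion of $\{i,i+1\}$ has an isotropic point. Two applications of Lemma 2.4 extend it to a point of $\Pi_f$. Rescale the two new parallel columns so that their terms in (3.1) cancel. ∎

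## 6. Are all orthopositroids realizable?

Lemma 4.2 fails for $n=2k+4$. Take $(k,n)=(3,10)$, with $f(i)=i+2$ for odd $i$ and $f(i)=i+4$ for even $i$. This permutation is admissible and has no common ascent. It describes a pentagon with a point on each side, and our counterexamples are variants of it.

### 6.1. Polygons with points on their sides

Call a sequence of vectors in $\mathbb R^3$ a **positive polygon** if all its ordered $3\times3$ minors are positive. This property is invariant under cyclic relabeling. Every positive hexagon satisfies
$$\frac{\Delta_{125}}{\Delta_{126}}>\frac{\Delta_{235}}{\Delta_{236}}>\frac{\Delta_{345}}{\Delta_{346}}.\tag{6.1}$$
This follows from the Plücker relations
$$\Delta_{125}\Delta_{236}=\Delta_{123}\Delta_{256}+\Delta_{126}\Delta_{235},\qquad \Delta_{235}\Delta_{346}=\Delta_{234}\Delta_{356}+\Delta_{236}\Delta_{345}.$$

A **side point** is a positive combination of two consecutive vertices. Inserting one side point into some of the sides gives a totally nonnegative matrix, which we call a **marked polygon**. Its only vanishing minors are the triples on the marked sides. Every point of its positroid cell is a marked polygon of the same kind.

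For $x\in\mathbb R^n$, let $\overline{\operatorname{var}}(x)$ be the largest number of sign changes obtainable by assigning signs to the zero entries. If $\epsilon_ix_iy_i\ge0$ for all $i$, we can make these assignments so that the signs of $x_i$ and $y_i$ multiply to $\epsilon_i$. Hence
$$\overline{\operatorname{var}}(x)+\overline{\operatorname{var}}(y)\ge n-1.\tag{6.2}$$

**Lemma 6.1.** *Let $x\ne0$ lie in the row span of a marked polygon. Either $\overline{\operatorname{var}}(x)\le2$, or $x$ vanishes on the triple of a marked side and has one strict sign elsewhere. In the second case, $\overline{\operatorname{var}}(x)\le4$.*

*Proof.* Suppose $x_a,-x_b,x_c,-x_d$ weakly have the same sign for some $a<b<c<d$. Then every term of the identity
$$\Delta_{bcd}x_a-\Delta_{acd}x_b+\Delta_{abd}x_c-\Delta_{abc}x_d=0$$
vanishes. At most one of the four minors is zero. If none is, then $x=0$. Otherwise $x$ vanishes on a marked side, and the remaining assertions follow. ∎

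**Lemma 6.2.** *Let $Q$ be a nonzero quadratic form vanishing at the vertices $p_1,\dots,p_5$ of a positive pentagon. Then $Q$ has the same strict sign at all side points.*

*Proof.* Five points with no three collinear determine $Q$ up to scale. Put $\phi_{ab}=\det(p_a,p_b,\cdot\,)$. At $p_5$, the forms $\phi_{12},\phi_{23},\phi_{34}$ are positive and $\phi_{41}$ is negative. So we may take
$$Q=\phi_{12}\phi_{34}+\beta\,\phi_{23}\phi_{41}\qquad\text{with }\beta>0.$$
This form is positive inside the sides $12$, $23$ and $34$. By cyclic relabeling, any three consecutive sides carry a common strict sign. ∎

### 6.2. Proof of the main theorem

*Proof of Theorem 1.2(2).* The positive cases are Proposition 3.2 and part (1).

For $(k,n)=(3,9)$, take the marked pentagon with vertices in positions $1,3,5,7,9$ and side points in positions $2,4,6,8$. Suppose that nonzero vectors $x,y$ in its row span satisfy $\epsilon_ix_iy_i\ge0$ for all $i$. By (6.2) and Lemma 6.1, each of them vanishes on a marked side and has one strict sign elsewhere.

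Two sides contain at most four vertices and two side points. So the common support of $x$ and $y$ contains both an odd and an even index, and $\epsilon_ix_iy_i$ takes both signs. This contradiction shows that we have an orthopositroid.

Now take any point of its cell, and let $Q$ be as in Lemma 6.2. Then
$$\sum_i\epsilon_iQ(v_i)=-Q(v_2)-Q(v_4)-Q(v_6)-Q(v_8)\ne0,$$
so (3.1) fails. The orthopositroid is not realizable.

For $k\ge3$ and $n\ge2k+3$, take the block sum of this example with $k-3$ copies of $(1\ \ 1)$, and append $n-2k-3$ zero columns. ∎

### 6.3. Flags

*Proof of Theorem 1.4.* Let $U$ be a marked hexagon with vertices $u_1,u_2,u_3,u_5,u_6,u_8$ and side points $u_4,u_7$. Its marked sides are $A=\{3,4,5\}$ and $B=\{6,7,8\}$. Let $V$ be obtained from $U$ by replacing $u_2$ with a second copy of $u_1$. We use the positroids of $V$ and $W=\operatorname{swap}(U)$.

We first check that $V$ and $U$ are sign-orthogonal. Suppose that nonzero $x\in V$ and $y\in U$ satisfy $\epsilon_ix_iy_i\ge0$ for all $i$. Removing column $2$ from $V$ leaves a marked pentagon. Restoring it raises $\overline{\operatorname{var}}(x)$ by at most one, and only when $x_1=0$. So Lemma 6.1 gives $\overline{\operatorname{var}}(x)\le4$.

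By (6.2), $\overline{\operatorname{var}}(y)\ge3$. Hence $y$ vanishes on one of $A,B$ and has one strict sign elsewhere. Then $x$ weakly alternates in sign on $\{1,2\}$ and on the other marked side. This forces $x$ to vanish on both sets, so $x=0$, a contradiction.

Now let $V$ and $U$ be arbitrary points of the two cells, and suppose $V\subset\operatorname{swap}(U)$. Write $v_2=\lambda v_1$. Take nonzero vectors $x\in V$ vanishing on $B$ and $y\in U$ vanishing on $A$. Since $x_1\ne0$, the equation $\eta(x,y)=0$ reduces to $y_1=\lambda y_2$. Repeating this with $A$ and $B$ exchanged, we obtain
$$\frac{\Delta_{135}(U)}{\Delta_{235}(U)}=\lambda=\frac{\Delta_{168}(U)}{\Delta_{268}(U)}.$$
This contradicts (6.1) for the positive hexagon $(u_3,u_5,u_6,u_8,u_1,u_2)$. ∎

## 7. Cell structure

For the fixed locus studied in [She], the closure of a stratum either contains another stratum or is disjoint from it. In our setting, the closures can cut a single stratum into the realization space of any oriented matroid of rank $3$.

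Let $\mathcal O$ be a loopless oriented matroid of rank $3$ on $[m]$, with $\{1,2,3\}$ a basis. Let $\operatorname{Real}(\mathcal O)$ be the space of tuples $(p_1,\dots,p_m)$ in $\mathbb R^3$ which begin with the standard basis and have the same signed circuits as $\mathcal O$.

**Theorem 7.1.** *There is a subset $Z\subset\mathrm{OG}_{\ge0}(4,12m+2)$, obtained from strata and their closures by intersections and complements, with a homeomorphism*
$$Z\cong\operatorname{Real}(\mathcal O)\times\mathbb R^D$$
*for some $D$. The resulting map $Z\to\operatorname{Real}(\mathcal O)$ is given by rational functions over $\mathbb Q$.*

### 7.1. A family of strata

Put $L=6m$ and $P=\{2,3\}\cup\{4,7,10,\dots,L-5\}$, so that $|P|=2m$. Let $\mathcal U$ be the set of sequences $u_1,\dots,u_L\in\mathbb R^3$ such that:

- $u_1,u_2,u_3$ is the standard basis, and $\Delta_{12i}=1$ for $i\ge3$;
- $\Delta_{L-2,L-1,L}=0$, and all other ordered minors are positive.

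For $2\le j\le L-3$, put $\phi_j=\det(u_j,u_{j+1},\cdot\,)$. Define $h^j\in\mathbb R^L$ by $h^j_i=\phi_j(u_i)$ for $i>j$, and $h^j_i=0$ otherwise.

For $J\subset P$, consider the $4\times(2L+2)$ matrices
$$\bigl(\alpha_1w_1,\ \beta_1w_1,\ \dots,\ \alpha_Lw_L,\ \beta_Lw_L,\ e_4,\ \lambda e_4\bigr),\qquad w_i=\binom{u_i}{h_i},\quad h=\sum_{j\in J}t_jh^j.\tag{7.1}$$
Here $u\in\mathcal U$, and $(\alpha_i,\beta_i)=(1,0)$ for $i\le3$. All remaining parameters $\alpha_i,\beta_i,t_j,\lambda$ are positive.

**Lemma 7.2.** *For fixed $J$, the row spans of the matrices (7.1) form a positroid cell.*

*Proof.* We have $\det(w_a,w_b,w_c,e_4)=\Delta_{abc}(u)$. For $a<b<c<d$, the minor $\det(w_a,w_b,w_c,w_d)$ is linear in $h$. When $h=h^j$, it vanishes if $d\le j+1$ or $a\ge j$. Otherwise it equals
$$\begin{cases}\Delta_{abc}\,\phi_j(u_d)&\text{if }c\le j+1,\\ \Delta_{bcd}\,\phi_j(u_a)&\text{if }b\ge j,\\ \Delta_{abc}\,\phi_j(u_d)-\Delta_{abd}\,\phi_j(u_c)&\text{if }b<j\text{ and }c>j+1.\end{cases}$$
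The last expression is positive by (6.1). So all minors of (7.1) are nonnegative, and their vanishing depends only on $J$.

Conversely, take a point of this cell, and normalize columns $1,3,5,2L+1$ to be the identity matrix. It then has the shape (7.1), with some $h\in\mathbb R^L$ satisfying $h_1=h_2=h_3=0$. The first nonzero entry of $h^j$ is in position $j+2$. So we can write uniquely
$$h=\sum_{j=2}^{L-3}t_jh^j+t\,(0,\dots,0,1).$$
By the formulas above, $\det(w_{j-1},w_j,w_{j+1},w_{j+2})$ is a positive multiple of $t_j$. Likewise $\det(w_{L-3},\dots,w_L)$ is a positive multiple of $t$. Hence $t_j>0$ for $j\in J$, and the other coefficients vanish. ∎

Let $S_J$ be the stratum in this cell, and let $S=S_\varnothing$. Put $c_i=\alpha_i^2-\beta_i^2$ and
$$\mu_j=\sum_{i<j}c_i\,\phi_j(u_i)\,u_i\in\mathbb R^3\qquad(j\in P).$$
Condition (3.1) for the matrix (7.1) is equivalent to
$$\sum_ic_iu_iu_i^T=0,\qquad \sum_{j\in J}t_j\mu_j=0,\qquad \lambda^2=1+\sum_ic_ih_i^2.\tag{7.2}$$
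Indeed, the first equation gives $\sum_ic_ih^j_iu_i=-\mu_j$, which turns the condition $\sum_ic_ih_iu_i=0$ into the second equation.

The vectors $\mu_2,\mu_3,\mu_4$ depend only on $u$. They form a basis, since their matrix is triangular with positive diagonal. The other vectors $\mu_j$ are unconstrained, as we now show.

**Lemma 7.3.** *The functions $u$, $(\alpha_i\beta_i)_{i\ge4}$ and $(\mu_j)_{j\in P,\,j\ge7}$ define a homeomorphism*
$$S\cong\mathcal U\times\mathbb R_{>0}^{L-3}\times(\mathbb R^3)^{2m-3}.$$

*Proof.* The map $(\alpha,\beta)\mapsto(\alpha^2-\beta^2,\alpha\beta)$ is a homeomorphism from $\mathbb R_{>0}^2$ to $\mathbb R\times\mathbb R_{>0}$. On $S$ we have $\lambda=1$, and only the first equation of (7.2) remains.

No nonzero quadratic form vanishes at $u_{L-5},\dots,u_L$. Such a form would be divisible by the equation of the line through the last three points. Its other factor would vanish at $u_{L-5},u_{L-4},u_{L-3}$, which are independent.

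So the last six matrices $u_iu_i^T$ form a basis of the symmetric $3\times 3$ matrices. The numbers $c_4,\dots,c_{L-6}$ are therefore free, and they determine the last six continuously.

For $j\in P$ with $j\ge7$, the vectors $\phi_j(u_i)u_i$ with $i=j-3,j-2,j-1$ form a basis. Thus we can solve successively, uniquely and continuously for $(c_{j-3},c_{j-2},c_{j-1})$ in terms of $\mu_j$ and the earlier variables. ∎

### 7.2. Closures

**Lemma 7.4.** *For nonempty $J\subset P$,*
$$S\cap\overline{S_J}=\bigl\{X\in S\ \big|\ 0\in\operatorname{conv}(\mu_j: j\in J)\bigr\}.$$

*Proof.* The $\mu_j$ are continuous on $S\cup S_J$, and the condition on the right is closed. So (7.2) gives the inclusion from left to right.

Conversely, let $X\in S$ satisfy $\sum_{j\in J} t_j\mu_j=0$, where the $t_j$ are nonnegative and not all zero. Since $\mu_2,\mu_3,\mu_4$ are independent, $t_{j_0}>0$ for some $j_0\ge7$.

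Replace each $t_j$ by $t_j+\varepsilon$, and change $\mu_{j_0}$ so as to restore the relation. By Lemma 7.3, this defines points $X_\varepsilon\in S$ which tend to $X$ as $\varepsilon\to0^+$.

Keep the parameters $u,\alpha,\beta$ of $X_\varepsilon$, and use the coefficients $\tau(t_j+\varepsilon)$ in (7.1). For small $\tau>0$, the last equation of (7.2) has a solution $\lambda>0$. The resulting points lie in $S_J$ and tend to $X_\varepsilon$ as $\tau\to0$. ∎

*Proof of Theorem 7.1.* Rename the vectors $\mu_j$, in order, as $p_1,\dots,p_m,q_1,\dots,q_m$. Let $Z\subset S$ be defined by the following conditions.

- None of the $p_e,q_e$ is zero, and $0\in\operatorname{conv}(p_e,q_e)$ for every $e$.
- For disjoint $F,G\subset[m]$, not both empty, the convex hull of $\{p_e\}_{e\in F}\cup\{q_e\}_{e\in G}$ contains $0$ if and only if $\mathcal O$ has a signed circuit $C$ with $C^+\subset F$ and $C^-\subset G$.

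By Lemma 7.4, $Z$ is the intersection of $S$ with sets $\overline{S_J}$ and complements of such sets.

The first condition says that $q_e$ is a negative multiple of $p_e\neq0$. Given this, the second says that $(p_1,\dots,p_m)$ has the same signed circuits as $\mathcal O$. Express the $p_e$ in the basis $p_1,p_2,p_3$, which depends only on $u$. Lemma 7.3 then gives
$$Z\cong\operatorname{Real}(\mathcal O)\times\mathbb R^m_{>0}\times\bigl(\mathcal U\times\mathbb R_{>0}^{L-3}\bigr).$$
Rescaling columns identifies the last factor with a positroid cell of $\mathrm{Gr}_{\ge0}(3,L)$, so it is a Euclidean space. Finally, $u_i$, $\alpha_i$ and $\beta_i$ are rational functions over $\mathbb Q$ of the Plücker coordinates. Hence so is the map to $\operatorname{Real}(\mathcal O)$. ∎

### 7.3. Compatible decompositions are universal

*Proof of Theorem 1.5.* We use two standard consequences of Mnëv's theorem ([Mn]; see also [BLSWZ, Chapter 8]).

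- Every finite simplicial complex is homotopy equivalent to $\operatorname{Real}(\mathcal O)$ for some $\mathcal O$ of rank $3$.
- For every proper subfield $K$ of the real algebraic numbers, some realizable $\mathcal O$ of rank $3$ has no realization over $K$.

Choose $\mathcal O$ accordingly, and let $n\ge12m+2k-6$. Taking the block sum with $k-4$ copies of $(1\ \ 1)$ and appending zero columns gives a closed embedding
$$\mathrm{OG}_{\ge0}(4,12m+2)\hookrightarrow\mathrm{OG}_{\ge0}(k,n).$$
It is defined over $\mathbb Q$ and maps each stratum onto a stratum.

In a compatible partition, all strata and their closures are unions of parts. Hence so is the image of the set $Z$ from Theorem 7.1. This proves (1). In the situation of (2), $Z$ is nonempty, and a point of $Z$ defined over $K$ would give a realization of $\mathcal O$ over $K$. So every nonempty part contained in $Z$ has the required property. ∎
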